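\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\title[Small spaces without point-countable $\pi$-bases]
{Small first countable spaces without point-countable $\pi$-bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy asked in [Fund. Math. 196 (2007),
pp. 139--149] whether ZFC yields a first countable Tychonov space of
size below $\aleph_\omega$ with no point-countable $\pi$-base. We give
an affirmative answer, proving in ZFC that
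\begin{enumerate}
\item some 0-dimensional Moore space of cardinality $\aleph_5$ has no
point-countable $\pi$-base (more generally, for each infinite $\kappa$
there is a 0-dimensional Moore space of cardinality $\kappa^{+4}$ all
of whose $\pi$-bases have order at least $\kappa$);
\smallskip
\item for uncountable $\nu$, a first countable space of cardinality
$\nu$ all of whose $\pi$-bases have order at least $\nu$ exists if and
only if $\nu$ is a limit cardinal;
\smallskip
\item there are $\aleph_4$ permutations of $\omega_4$ such that every
injection of $\omega_4$ into itself agrees with one of them uncountably
often (so the principle $(**)$ of Moore and Todorcevic becomes false
when $\aleph_2$ is replaced by $\aleph_4$).
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of \v Sapirovskii, compact Hausdorff spaces of countable
tightness have point-countable $\pi$-bases. Tkachuk \cite{T} asked
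whether all first countable Tychonov spaces have them too. Juh\'asz,
Soukup and Szentmikl\'ossy \cite{JSS} refuted this in ZFC, and Gorelic
\cite{G} observed that a generalized L-space of Todorcevic, of size
greater than $\beth_\omega$, is also a counterexample. The smallest ZFC
example in \cite{JSS} is a subset of $\prod_{n<\omega}\omega_n$ of size
$\aleph_{\omega+1}$. No example can have fewer than $\aleph_2$ points,
and examples of size $\aleph_2$ were obtained in \cite{JSS} from an
$\omega_1$-Suslin line, or from a mod finite strictly increasing
$\omega_2$-sequence in $\mathcal P(\omega)$. It was left open there
(problem 4 of the arXiv version) whether ZFC gives an example of size
less than $\aleph_\omega$, or even one of size $\aleph_\omega$.

We solve this problem by constructing a ZFC example of size $\aleph_5$,
which is moreover a Moore space. The difficulty is that the few points
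of such a space must take care of all its $\pi$-bases, although
$2^{\aleph_0}$ and $2^{\aleph_1}$ may be far above $\aleph_\omega$. We
overcome it by a guessing theorem that needs no assumption on cardinal
arithmetic. This theorem, proved in section 2, also sets a limit to the
approach of Moore and Todorcevic \cite{MT} to higher forms of
Baumgartner's axiom. In section 3 we turn guessing families into spaces
with the help of Todorcevic's walks on ordinals, and in section 4 we
draw the conclusions.

For cardinal functions we follow \cite{J}. The {\em order} of a family
$\mathcal B$ of subsets of $X$ is the supremum of the cardinals
$|\{B\in\mathcal B: x\in B\}|$ for $x\in X$, and $\pi sw(X)$ is the
least order of a $\pi$-base of $X$. We call $(\theta,\kappa)$ a
{\em pair caliber} of $X$ if every family of $\theta$ non-empty open
sets has $\kappa$ members with a common point.

Throughout sections 2 and 3, $\kappa$ is an arbitrary infinite cardinal
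and
$$\lambda=\kappa^{++},\qquad \mu=\kappa^{+3},\qquad \theta=\kappa^{+4}.$$
The stationary set $\{\delta<\theta:\cf(\delta)=\mu\}$ is denoted by $S$.

\section{Guessing intervals in ZFC}

Everything in this paper rests on a result about the closed unbounded
sets (clubs) of $\lambda$. If $E$ is such a club and $\alpha<\lambda$,
let $\alpha^E$ be the least element of $E$ greater than $\alpha$. The
intervals $[\alpha,\alpha^E)$ with $\alpha\in E$ are the {\em gaps} of
$E$. A {\em pattern} is a set of at most $\kappa$ pairwise disjoint
intervals $[\alpha,\gamma)$ with $\alpha<\gamma<\lambda$. A family
$\mathcal R$ of patterns {\em covers} the club $E$ if every set of
$\kappa$ gaps of $E$ is a subset of a member of $\mathcal R$. We write
$D\subset^*E$ for $|D\setminus E|<\lambda$, and we fix a surjection
$e_\gamma:\kappa^+\to\gamma$ for each $0<\gamma<\lambda$.

In the proof we round ordinals up to elements of a set taken from a
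small cofinal family. This device comes from Shelah's pcf theory; it is
used in \cite{Sh} to show that ${}^{\omega_3}\omega_3$ has no
$\omega_4$-sequence increasing modulo countable sets (see also
\cite{I}).

\begin{theorem}\label{club}
There is a family $\mathcal R$ of at most $\mu$ patterns such that for
every club $D\subset\lambda$ there is a club $E\subset\lambda$ covered
by $\mathcal R$ with $D\not\subset^*E$.
\end{theorem}

\begin{proof}
The family
$$\mathcal X=\{e_\gamma[i]\setminus\alpha:\
0<\gamma<\lambda,\ i<\kappa^+,\ \alpha<\lambda\}
\subset[\lambda]^{\le\kappa}$$
has size $\lambda$ and is closed under taking final segments. Every
subset of $\lambda$ of size $\kappa$ is included in one of its members.
For a club $E$ and $x\in\mathcal X$ put
$$P(E,x)=\big\{[\alpha,\min(x\setminus\alpha^E)):\
\alpha\in x\cap E,\ x\setminus\alpha^E\ne\emptyset\big\}.$$
If $\alpha<\alpha'$ are in $x\cap E$ then
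$\alpha'\in x\setminus\alpha^E$, so $P(E,x)$ is a pattern. It contains
each gap of $E$ whose two endpoints are in $x$. Hence
$\mathcal R(E)=\{P(E,x):x\in\mathcal X\}$ is a family of at most
$\lambda$ patterns that covers $E$.

Suppose that the theorem fails. We define clubs $D_\beta$ and $E_\beta$
by recursion on $\beta<\theta$. The family
$$\mathcal R_\beta=\bigcup\{\mathcal R(E_\xi):\xi<\beta\}$$
has size at most $\mu$, so there is a club $D_\beta$ such that
$D_\beta\subset^*E$ for every club $E$ covered by $\mathcal R_\beta$.
Let $E_\beta$ be the set of accumulation points of $D_\beta$ in
$\lambda$. Then $E_\beta\subset^*E_\xi$ for $\xi<\beta$, and
$D_\beta\not\subset^*E_\beta$.

If $\beta\in S$ then $|\mathcal R(E_\beta)|<\cf(\beta)$, so for some
$\zeta<\beta$ we have
\begin{equation}\label{root}
\mathcal R(E_\beta)\cap\mathcal R_\beta\subset\mathcal R_\zeta .
\end{equation}
By Fodor's theorem we may fix $\zeta$ and a set
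$B\subset S\setminus\zeta$ of order type $\kappa^+$ such that
(\ref{root}) holds for all $\beta\in B$. As $\kappa^+<\lambda$, there is
$\alpha_0<\lambda$ such that the sequence
$\langle E_\beta\setminus\alpha_0:\beta\in B\rangle$ is
$\subset$-decreasing, and its intersection $E$ is a club.

We claim that $\mathcal R_\zeta$ covers $E$. Given $\kappa$ gaps of $E$,
choose $x\in\mathcal X$ that contains their endpoints and is disjoint
from $\alpha_0$. It is enough to show that
$P(E,x)\in\mathcal R_\zeta$.

For $\alpha\in x$ the sequence
$\langle\alpha^{E_\beta}:\beta\in B\rangle$ is non-decreasing and
bounded by $\alpha^E$. For each $\beta\in B$, a tail of it lies in the
closed set $E_\beta$. So its supremum is in $E$ and therefore equals
$\alpha^E$. Thus, as $\beta$ runs through $B$, the sets
$x\setminus\alpha^{E_\beta}$ decrease and have intersection
$x\setminus\alpha^E$. Likewise, the sets $x\cap E_\beta$ decrease and
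have intersection $x\cap E$. Since $|x|\le\kappa$ and $B$ has order type
$\kappa^+$, all these sequences are constant on a common tail of $B$.
For $\beta$ in this tail we have $P(E_\beta,x)=P(E,x)$. If
$\beta'<\beta$ both belong to the tail, then (\ref{root}) gives
$$P(E,x)\in\mathcal R(E_\beta)\cap\mathcal R(E_{\beta'})
\subset\mathcal R(E_\beta)\cap\mathcal R_\beta\subset\mathcal R_\zeta,$$
which proves the claim.

Now take any $\beta\in B$. Then
$\mathcal R_\beta\supset\mathcal R_\zeta$ covers $E$, and so
$D_\beta\subset^*E\subset E_\beta$. This is a contradiction.
\end{proof}

Theorem \ref{club} only guesses upper bounds, but it guesses them on
every set of $\kappa$ gaps. This leaves room for a pigeonhole argument
that makes the guesses exact.

\begin{definition}
A {\em system} on an ordinal $\eta$ is a set of pairwise disjoint closed
intervals $[a,b]$ with $a\le b<\eta$. A {\em guessing family} on $\eta$
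is a family $\mathcal G$ of systems on $\eta$, each of size at most
$\kappa$, such that for every system $J$ on $\eta$ of size $\lambda$
there is $G\in\mathcal G$ with $|G\cap J|=\kappa$.
\end{definition}

\begin{theorem}\label{guess}
There is a guessing family on $\mu$ of size at most $\mu$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be as in theorem \ref{club}. For each $\xi<\mu$ of
cofinality $\lambda$ fix a strictly increasing sequence
$\langle\xi_\alpha:\alpha<\lambda\rangle$ cofinal in $\xi$, and a list
$\langle I^\xi_\tau:\tau<\lambda\rangle$ of all intervals $[a,b]$ with
$a\le b<\xi$. For such $\xi$, for $P\in\mathcal R$ and for $i<\kappa^+$
let
$$G(\xi,P,i)=\big\{I^\xi_{e_\gamma(i)}:\ [\alpha,\gamma)\in P
\text{ and } I^\xi_{e_\gamma(i)}\subset[\xi_\alpha,\xi_\gamma)\big\}.$$
The members of $P$ are disjoint, so this is a system of size at most
$\kappa$. There are at most $\mu$ of these systems, and we show that
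they form a guessing family.

Let $J$ be a system on $\mu$ of size $\lambda$. Keeping only its first
$\lambda$ intervals, we may assume that $\xi=\sup\bigcup J<\mu$ has
cofinality $\lambda$ and $\bigcup J\subset\xi$. For each
$\alpha<\lambda$ choose $\tau(\alpha)<f(\alpha)<\lambda$ such that
$$I^\xi_{\tau(\alpha)}\in J\quad\text{and}\quad
I^\xi_{\tau(\alpha)}\subset[\xi_\alpha,\xi_{f(\alpha)}).$$
Let $D$ be the club of ordinals closed under $f$, and take a club $E$
covered by $\mathcal R$ with $|D\setminus E|=\lambda$. Every
$\delta\in D\setminus E$ above $\min E$ satisfies
$\alpha<\delta<\gamma$ for some gap $[\alpha,\gamma)$ of $E$. Hence
$\lambda$ many gaps $[\alpha,\gamma)$ satisfy $f(\alpha)<\gamma$. For
each of them there is $i<\kappa^+$ with $\tau(\alpha)=e_\gamma(i)$. As
$\kappa^+<\lambda$, we can choose $\kappa$ of these gaps with the same
$i$, and then $P\in\mathcal R$ containing the chosen gaps. The
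corresponding intervals $I^\xi_{\tau(\alpha)}$ are $\kappa$ distinct
members of $G(\xi,P,i)\cap J$.
\end{proof}

Before going on we note a set-theoretic consequence. In their work on
Baumgartner's isomorphism problem for $\aleph_2$-dense sets of reals,
Moore and Todorcevic \cite{MT} isolated a principle called $(**)$; see
also \cite[Definition 2.1]{K}. Part of what it asserts is that for any
$\aleph_2$ injections of $\omega_2$ into itself there is a further
injection that agrees with each of them only on a countable set. The
case $\kappa=\omega_1$ of the next corollary refutes the corresponding
statement for $\aleph_4$.

\begin{corollary}\label{perm}
There is a family of at most $\mu$ permutations of $\mu$ such that every
injection $g:\mu\to\mu$ agrees with one of them on a set of size
$\kappa$.
\end{corollary}

\begin{proof}
For each $G$ in the family of theorem \ref{guess}, let $f_G$ exchange
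the two endpoints of every interval in $G$ and fix all other ordinals.
If $g$ is injective then $\min\{\alpha,g(\alpha)\}$ takes arbitrarily
large values below $\mu$. So there is a system $J$ of $\lambda$
intervals, each having $\{\alpha,g(\alpha)\}$ as its set of endpoints
for some $\alpha$. If such an interval is in $G$ then
$f_G(\alpha)=g(\alpha)$. Hence $f_G$ is as required whenever
$|G\cap J|=\kappa$.
\end{proof}

For the topological construction we need a guessing family with few
initial segments. For a system $G$ let
$G\rest\gamma=\{I\in G:I\subset\gamma\}$. We call a guessing family
$\mathcal G$ on $\theta$ {\em thin} if
$$|\{G\rest\gamma:G\in\mathcal G\}|\le\mu
\quad\text{for all }\gamma<\theta.$$
Each $G\in\mathcal G$ equals $G\rest\gamma$ for some $\gamma<\theta$, so
a thin family has size at most $\theta$. We get thinness from a form of
the well-known fact that sufficiently closed elementary submodels have
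their ordinals determined by their characteristic functions (cf.
\cite{AM}). We include its short proof.

\begin{proposition}\label{cof}
There is a cofinal family $\mathcal Z\subset[\theta]^{\le\lambda}$ such
that $|\{Z\cap\gamma:Z\in\mathcal Z\}|\le\mu$ for all $\gamma<\theta$.
\end{proposition}

\begin{proof}
Fix injections $\varphi_\gamma:\gamma\to\mu$ for $\gamma<\theta$. For
$\delta<\mu$ call $Z\in[\theta]^{\le\lambda}$ {\em $\delta$-closed} if
it contains the supremum of each of its non-empty countable subsets, and
$Z\cap\gamma=\varphi_\gamma^{-1}[\delta]$ for all $\gamma\in Z$. Let
$\mathcal Z$ consist of the sets that are $\delta$-closed for some
$\delta<\mu$.

Given $A_0\in[\theta]^{\le\lambda}$, define increasing sequences of sets
$A_i\in[\theta]^{\le\lambda}$ and ordinals $\delta_i<\mu$ for
$i<\omega_1$ as follows. Let $\delta_{i+1}$ exceed
$\varphi_\gamma(\alpha)$ for all $\alpha<\gamma$ in $A_i$. Let $A_{i+1}$
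include the closure of $A_i$ in the order topology, as well as
$\varphi_\gamma^{-1}[\delta_i]$ for all $\gamma\in A_i$. At limits take
unions and suprema. Then $\bigcup_iA_i$ is $(\sup_i\delta_i)$-closed, so
$\mathcal Z$ is cofinal.

Next let $Z$ be $\delta$-closed, $Z\cap\gamma\ne\emptyset$, and
$\sigma=\sup(Z\cap\gamma)$. Then $Z\cap\gamma$ is $Z\cap\sigma$,
possibly with $\sigma$ added. For fixed $\gamma$ there are at most $\mu$
pairs $\langle\delta,\sigma\rangle$, so it suffices to see that each
pair leaves at most two possibilities for $Z\cap\sigma$. If
$\sigma\in Z$ then $Z\cap\sigma=\varphi_\sigma^{-1}[\delta]$. If
$\sigma\notin Z$ then $Z$ is unbounded in $\sigma$ and
$\cf(\sigma)>\omega$. In this case let $Z'$ be any $\delta$-closed set
unbounded in $\sigma$. Taking suprema of interleaved $\omega$-sequences,
we find cofinally many $\alpha<\sigma$ in $Z\cap Z'$. For these we have
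$Z\cap\alpha=\varphi_\alpha^{-1}[\delta]=Z'\cap\alpha$, and hence
$Z\cap\sigma=Z'\cap\sigma$.
\end{proof}

\begin{theorem}\label{thin}
There is a thin guessing family on $\theta$.
\end{theorem}

\begin{proof}
Take $\mathcal G_0$ from theorem \ref{guess} and $\mathcal Z$ from
proposition \ref{cof}. For $Z\in[\theta]^{\le\lambda}$ and $a<\otp(Z)$
let $Z(a)$ be the $a$-th element of $Z$; note that $\otp(Z)<\mu$. For a
system $G$ on $\mu$ put
$$G^Z=\big\{[Z(a),Z(b)]:\ [a,b]\in G,\ b<\otp(Z)\big\},$$
which is a system on $\theta$. Let
$\mathcal G=\{G^Z:G\in\mathcal G_0,\ Z\in\mathcal Z\}$.

If $J$ is a system on $\theta$ of size $\lambda$, choose
$Z\in\mathcal Z$ containing the endpoints of its intervals. Then
$J=J_0^Z$ for a system $J_0$ on $\otp(Z)$ of size $\lambda$. If
$G\in\mathcal G_0$ and $|G\cap J_0|=\kappa$ then $|G^Z\cap J|=\kappa$.
So $\mathcal G$ is a guessing family. It is thin because
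$G^Z\rest\gamma=G^{Z\cap\gamma}$ and $|\mathcal G_0|\le\mu$.
\end{proof}

\section{Spaces from walks on ordinals}

We now describe a way of putting first countable topologies on $\theta$.
The points will be separated by means of Todorcevic's function $\rho_2$
(see \cite{To}), which we denote simply by $\rho$. For limit
$\beta<\theta$ fix a club $C_\beta\subset\beta$ of order type
$\cf(\beta)$, and let $C_{\beta+1}=\{\beta\}$ for all $\beta$. Then
$\rho$ is defined by $\rho(\alpha,\alpha)=0$ and
$$\rho(\alpha,\beta)=1+\rho\big(\alpha,\min(C_\beta\setminus\alpha)\big)
\quad\text{for }\alpha<\beta<\theta.$$
All we need about $\rho$ is the following version of its unboundedness
property, which is due to Todorcevic.

\begin{proposition}\label{rho}
Let $\mathcal A\subset[\theta]^{\le\kappa}$ be a family of non-empty
sets whose minima are unbounded in $\theta$, and let $n<\omega$. Then
all large enough $\varepsilon<\theta$ have the following property: for
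every $\eta<\theta$ there is $a\in\mathcal A$ with $\min a\ge\eta$ such
that $\rho(\alpha,\beta)\ge n$ whenever $\varepsilon\le\alpha<\eta$ and
$\beta\in a$.
\end{proposition}

\begin{proof}
Observe first that if $\delta\in S$ and $\delta\le\beta<\theta$ then
\begin{equation}\label{step}
\rho(\alpha,\beta)>\rho(\delta,\beta)
\quad\text{for all large enough }\alpha<\delta.
\end{equation}
This is clear for $\beta=\delta$. If $\beta>\delta$ then
$C_\beta\cap\delta$ is a proper initial segment of $C_\beta$, so it has
size less than $\mu$ and is bounded in $\delta$. Hence
$\min(C_\beta\setminus\alpha)=\min(C_\beta\setminus\delta)$ for all
large enough $\alpha<\delta$, and (\ref{step}) follows by induction on
$\beta$.

It suffices to find one suitable $\varepsilon$, and we do so by
induction on $n$. The case $n=0$ is trivial. Suppose that $\varepsilon$
works for $n$. For each $\delta\in S\setminus\varepsilon$ we get, taking
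$\eta=\delta+1$, a set $a_\delta\in\mathcal A$ above $\delta$ with
$\rho(\delta,\beta)\ge n$ for all $\beta\in a_\delta$. By (\ref{step})
and $|a_\delta|<\cf(\delta)$, there is $\varepsilon_\delta<\delta$ such
that $\rho(\alpha,\beta)\ge n+1$ whenever
$\varepsilon_\delta\le\alpha<\delta$ and $\beta\in a_\delta$. By Fodor's
theorem $\varepsilon_\delta$ has the same value for unboundedly many
$\delta$. This value works for $n+1$.
\end{proof}

Each point $z$ of our space will carry a label that lists the basic
neighbourhoods of earlier points to which $z$ belongs.

\begin{definition}
A {\em label} for $z<\theta$ is a bounded function $s_z$ from a set
$\dom(s_z)\in[z]^{\le\kappa}$ into the positive integers. For
$x\notin\dom(s_z)$ we write $s_z(x)=0$. A sequence of labels
$\vec s=\langle s_z:z<\theta\rangle$ is {\em coherent} if for all
$x<y<z<\theta$ with $y\in\dom(s_z)$,
\begin{equation}\label{coh}
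\rho(x,y)\le\max\{s_z(x),s_z(y)\}\quad\text{implies}\quad
s_z(x)=s_y(x).
\end{equation}
For $y<\theta$ and $1\le n<\omega$ we then put
$$U_n(y)=\{y\}\cup\{z<\theta:s_z(y)\ge n\},$$
and $X_{\vec s}$ is $\theta$ with the topology generated by these sets.
\end{definition}

\begin{proposition}\label{moore}
If $\vec s$ is coherent then $X_{\vec s}$ is a 0-dimensional Hausdorff
Moore space of density $\theta$, and $\{U_n(y):1\le n<\omega\}$ is a
neighbourhood base at $y$ for every $y$.
\end{proposition}

\begin{proof}
The sets $U_n(y)$ decrease with $n$ and have least element $y$. We make
two observations about points $x<y$.

\smallskip
(a) {\em If $n\ge\rho(x,y)$ then, for every $m$, the set $U_n(y)$ is
either included in or disjoint from $U_m(x)$.} Indeed, (\ref{coh}) gives
$s_z(x)=s_y(x)$ for all $z\in U_n(y)$.

\smallskip
(b) {\em If $m>\max\{\rho(x,y),s_y(x)\}$ then
$U_m(x)\cap U_1(y)=\emptyset$.} Indeed, a common point $z$ would have
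$s_z(x)\ge m>s_y(x)$. So $z\ne y$, hence $y\in\dom(s_z)$, and
(\ref{coh}) would fail.

\smallskip
By (a), the sets $U_n(y)$ form a neighbourhood base at $y$. By (a) and
(b) they are closed, and by (b) the space is Hausdorff. If $n$ exceeds
all values of $s_z$, then $U_n(z)$ is the only member of the cover
$\{U_n(y):y<\theta\}$ that contains $z$. So these covers form a
development. Finally, a dense set meets every $U_1(y)$ and is therefore
unbounded in $\theta$.
\end{proof}

It remains to choose the labels. The idea is that labels forming a
$\Delta$-system can be united coherently, provided that $\rho$ is large
between their disjoint parts. The guessing family tells us which unions
to form.

\begin{theorem}\label{cal}
There is a coherent sequence of labels $\vec s$ such that
$(\theta,\kappa)$ is a pair caliber of $X_{\vec s}$.
\end{theorem}

\begin{proof}
By theorem \ref{thin}, fix a thin guessing family $\mathcal G$ on
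$\theta$.

A {\em type} is a triple $t=\langle n,\varepsilon,h\rangle$, where
$1\le n<\omega$, $\varepsilon<\theta$, and $h$ is a function with
$\dom(h)\subset\varepsilon$. Once $s_y$ is defined, we say that the
interval $[\eta,y]$ {\em has type $t$} if $\varepsilon\le\eta\le y$ and
\begin{enumerate}[(i)]
\item $s_y\rest\eta=h$;
\item all values of $s_y$ are at most $n$;
\item $\rho(\alpha,\beta)>n$ whenever
$\varepsilon\le\alpha<\eta\le\beta$ and $\beta\in\dom(s_y)\cup\{y\}$.
\end{enumerate}
Note that (i) implies $\dom(s_y)\subset\varepsilon\cup[\eta,y)$. Let $G$
be a system of size at most $\kappa$ whose right endpoints already have
labels. We put
$$s(G,t)=\bigcup\big\{s_y\cup\{\langle y,n\rangle\}:\
[\eta,y]\in G\text{ has type }t\big\}.$$
Each term of this union consists of $h$ and a function on a subset of
$[\eta,y]$, and these intervals are disjoint from each other and from
$\varepsilon$. So $s(G,t)$ is a function of size at most $\kappa$ with
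values in $\{1,\dots,n\}$. Moreover, if $[\eta,y]\in G$ has type $t$
then
\begin{equation}\label{agree}
s(G,t)\rest\big(\varepsilon\cup[\eta,y)\big)=s_y
\quad\text{and}\quad s(G,t)(y)=n.
\end{equation}

There are $\theta$ quadruples $\langle G,n,\varepsilon,w\rangle$ with
$G\in\mathcal G$, $1\le n<\omega$ and $\varepsilon,w<\theta$. Assign to
each of them, in a one-to-one way, an ordinal $z<\theta$ above $w$ and
above all intervals of $G$. We define $s_z$ by recursion on $z$. If $z$
is assigned to $\langle G,n,\varepsilon,w\rangle$ then
$$s_z=s\big(G,\langle n,\varepsilon,s_w\rest\varepsilon\rangle\big),$$
and if $z$ is not assigned to any quadruple then $s_z=\emptyset$.
Clearly $s_z$ is a label for $z$.

\medskip
\noindent{\bf Claim 1.} {\em The sequence $\vec s$ is coherent.}

\smallskip
We use induction on $z$, and may assume that $s_z=s(G,t)$ as above, with
$t=\langle n,\varepsilon,h\rangle$. Suppose that $x<v$, that
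$v\in\dom(s_z)$, and that $\rho(x,v)\le\max\{s_z(x),s_z(v)\}$. In
particular $\rho(x,v)\le n$. We have to show that $s_z(x)=s_v(x)$.

Choose $[\eta,y]\in G$ of type $t$ with $v\in\dom(s_y)\cup\{y\}$. If we
had $\varepsilon\le x<\eta$, then (i) would give $v\ge\eta$ and (iii)
would give $\rho(x,v)>n$. Thus $x\in\varepsilon\cup[\eta,y)$, and
$s_z(x)=s_y(x)$ by (\ref{agree}). If $v=y$ we are done. Otherwise
$v\in\dom(s_y)$, and $s_z(v)=s_y(v)$ by (\ref{agree}) again. As $y<z$,
the inductive hypothesis applies to $x<v<y$ and yields $s_y(x)=s_v(x)$.

\medskip
\noindent{\bf Claim 2.} {\em $|\{s_z\rest\gamma:z<\theta\}|\le\mu$ for
every $\gamma<\theta$.}

\smallskip
Let $\mathcal F$ be the set of all functions $s(G\rest\gamma,t)$, where
$G\in\mathcal G$ and $t=\langle n,\varepsilon,h\rangle$ is a type. If
such a function is non-empty, then $\varepsilon<\gamma$ and
$h=s_y\rest\varepsilon$ for some $y<\gamma$. Since $\mathcal G$ is thin,
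it follows that $|\mathcal F|\le\mu$. So it suffices to show, by
induction on $z$, that $s_z\rest\gamma$ is a union of finitely many
members of $\mathcal F$.

We may again assume that $s_z=s(G,t)$. If all intervals of type $t$ in
$G$ are subsets of $\gamma$ then $s_z\rest\gamma=s(G\rest\gamma,t)$.
Otherwise let $[\eta,y]$ be the first of them with $y\ge\gamma$. Every
later interval of type $t$ lies above $\gamma$, so its contribution to
$s_z\rest\gamma$ is $h\rest\gamma\subset s_y\rest\gamma$. Therefore
$$s_z\rest\gamma=s(G\rest\gamma,t)\cup(s_y\rest\gamma),$$
and the inductive hypothesis applies to $y<z$.

\medskip
\noindent{\bf Claim 3.} {\em $(\theta,\kappa)$ is a pair caliber of
$X_{\vec s}$.}

\smallskip
Given $\theta$ non-empty open sets, pick a point from each. If some
point is picked $\theta$ times we are done. Otherwise, as $\theta$ is
regular, there are $A\in[\theta]^\theta$, an integer $n\ge1$, and
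distinct members $V_y$ $(y\in A)$ of our family such that, for all
$y\in A$, we have $U_n(y)\subset V_y$ and the values of $s_y$ are at
most $n$.

For $\delta\in S$ pick $y_\delta\in A\setminus\delta$. The set
$\dom(s_{y_\delta})\cap\delta$ is bounded in $\delta$. By Fodor's
theorem and claim 2, there are an unbounded set $T\subset S$, an ordinal
$\gamma<\theta$, and a function $h$ with $\dom(h)\subset\gamma$ such
that $s_{y_\delta}\rest\delta=h$ for all $\delta\in T$. Apply
proposition \ref{rho}, with $n+1$ in place of $n$, to the sets
$$a_\delta=\big(\dom(s_{y_\delta})\setminus\delta\big)\cup\{y_\delta\}
\qquad(\delta\in T).$$
Let $\varepsilon\ge\gamma$ be as in that proposition and put
$t=\langle n,\varepsilon,h\rangle$.

For every $\eta\in[\varepsilon,\theta)$ there is now $\delta\in T$ such
that $\min a_\delta\ge\eta$ and $\rho(\alpha,\beta)>n$ for all
$\alpha\in[\varepsilon,\eta)$ and $\beta\in a_\delta$. Since
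$\dom(s_{y_\delta})\cup\{y_\delta\}=\dom(h)\cup a_\delta$, the interval
$[\eta,y_\delta]$ has type $t$. As $\eta$ may be arbitrarily large, we
obtain a system $J$ of $\lambda$ intervals of type $t$ with right
endpoints in $A$.

Choose $G\in\mathcal G$ with $|G\cap J|=\kappa$. Let $w$ be the right
endpoint of some member of $J$, so that $s_w\rest\varepsilon=h$. The
point $z$ assigned to $\langle G,n,\varepsilon,w\rangle$ then has the
label $s(G,t)$. By (\ref{agree}) we have $z\in U_n(y)\subset V_y$ for
each of the $\kappa$ intervals $[\eta,y]\in G\cap J$.
\end{proof}

\section{Small ZFC examples}

No assumption was made on the infinite cardinal $\kappa$, so we arrive
at our main result.

\begin{theorem}\label{main}
For every infinite cardinal $\kappa$ there is a 0-dimensional Hausdorff
Moore space $X$ with $|X|=\kappa^{+4}$ and $\pi sw(X)\ge\kappa$. In
particular, there is a first countable Tychonov space of cardinality
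$\aleph_5$ that has no point-countable $\pi$-base.
\end{theorem}

\begin{proof}
Let $X$ be the space of theorem \ref{cal}. By proposition \ref{moore} it
is a 0-dimensional Hausdorff Moore space with $|X|=d(X)=\kappa^{+4}$.
Hence each $\pi$-base of $X$ has at least $\kappa^{+4}$ members, and so
$\kappa$ of them have a common point. For the last statement take
$\kappa=\omega_1$.
\end{proof}

In \cite{JSS} the inequality $\pi sw(X)\ge\aleph_\omega$ was achieved
with $\aleph_{\omega+1}$ points. We can now achieve it with
$\aleph_\omega$ points, which is best possible because
$\pi sw(X)\le w(X)\le|X|$ for infinite first countable $X$. In fact, we
can tell exactly when this trivial bound is attained. The implication
(i)$\Rightarrow$(iii) below is the left-separation argument of
\cite[Theorem 1]{JSS}.

\begin{corollary}
For an uncountable cardinal $\nu$ the following are equivalent:
\begin{enumerate}[(i)]
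\item $\pi sw(X)=|X|=\nu$ for some first countable space $X$;
\item $\pi sw(X)=|X|=\nu$ for some 0-dimensional Moore space $X$;
\item $\nu$ is a limit cardinal.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (iii). Then $\kappa^{+4}<\nu$ for all infinite $\kappa<\nu$. Let
$X$ be the topological sum of the spaces given by theorem \ref{main} for
these $\kappa$. It is a 0-dimensional Moore space of size $\nu$. Every
$\pi$-base of $X$ includes a $\pi$-base of each summand, so
$\pi sw(X)=\nu$. Thus (ii) holds, and (ii) clearly implies (i).

Now let $X=\{x_\alpha:\alpha<\kappa^+\}$ be first countable. For each
$\alpha$ such that $x_\alpha$ is not in the closure of
$\{x_\beta:\beta<\alpha\}$, choose a countable open base at $x_\alpha$
whose members miss this set. The first point of any non-empty open set
is of this kind, so the chosen sets form a $\pi$-base. The point
$x_\beta$ lies only in sets chosen for some $\alpha\le\beta$. Hence
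$\pi sw(X)\le\kappa$, and (i) fails for $\nu=\kappa^+$.
\end{proof}

Let us finally indicate where the four successor steps of theorem
\ref{main} are spent. In theorem \ref{club} we intersect $\kappa^+$
clubs, so that their traces on sets of size $\kappa$ stabilize. We work
in $\kappa^{++}$, so that the intersection is still a club. The pressing
down argument then leaves us with $\kappa^{+3}$ patterns, and one more
step makes the guessing family thin. We have not been able to save any
of these steps, so three cardinalities remain undecided.

\begin{problem}
What is the least $n$ for which ZFC proves that some first countable
Tychonov space of size $\aleph_n$ has no point-countable $\pi$-base? We
now know that $2\le n\le5$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor, {\em Cardinal arithmetic}, in:
Handbook of Set Theory, Springer, Dordrecht, 2010, pp. 1149--1227.

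\bibitem{G} I. Gorelic, {\em Orders of $\pi$-bases}, arXiv:0801.0170.

\bibitem{I} T. Inamdar, {\em On strong chains of sets and functions},
arXiv:2210.01505.

\bibitem{J} I. Juh\'asz, {\em Cardinal Functions in Topology -- Ten
Years Later}, Math. Centre Tracts 123, Amsterdam, 1980.

\bibitem{JSS} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, {\em First
countable spaces without point-countable $\pi$-bases}, Fund. Math. 196
(2007), pp. 139--149; arXiv:math/0703728.

\bibitem{K} J. Krueger, {\em Combinatorial properties related to the
higher Baumgartner's axiom}, arXiv:2603.20905.

\bibitem{MT} J. T. Moore and S. Todorcevic, {\em Baumgartner's
isomorphism problem for $\aleph_2$-dense suborders of $\mathbb R$},
Arch. Math. Logic 56 (2017), pp. 1105--1114.

\bibitem{Sh} S. Shelah, {\em On long increasing chains modulo flat
ideals}, arXiv:0705.4130.

\bibitem{T} V. V. Tkachuk, {\em Point-countable $\pi$-bases in first
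countable and similar spaces}, Fund. Math. 186 (2005), pp. 55--69.

\bibitem{To} S. Todorcevic, {\em Walks on Ordinals and Their
Characteristics}, Progress in Mathematics 263, Birkh\"auser, Basel,
2007.

\end{thebibliography}

\end{document}
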